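\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Lf}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of the $2$-structure identities\\ for Coxeter arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg, Morel and Readdy showed that the alternating sum of a valuation over
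the faces of a Coxeter arrangement can be expanded over Herb's $2$-structures.
They deduced an identity for weighted sums, which contains the agreement of two
formulas for stable discrete series constants. We give a short proof of both
theorems for all finite Coxeter groups. We antisymmetrize the sign function of a
single $2$-structure and find the coefficients of the result by a calculation in
a plane. This replaces an induction that was verified type by type, in part by
computer. The same argument proves that all $2$-structures are conjugate without
using the classification, which answers a question of these authors.
\end{abstract}

\section{Introduction}

The identities discussed here come from the character theory of real reductive
groups, but only elementary facts about finite reflection groups are needed to
read the proofs. Harish-Chandra's formula for a stable discrete series character
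involves integers that he determined recursively. Herb expressed them as signed
sums over \emph{$2$-structures}, which are certain products of root systems of
ranks one and two; see~\cite{Her00}. Goresky, Kottwitz and
MacPherson~\cite[Theorem~3.1]{GKM} expressed them as sums over the faces of the
Coxeter arrangement. A related identity occurs in Morel's work~\cite{Mor} on the
cohomology of Siegel modular varieties.

Ehrenborg, Morel and Readdy~\cite{EMR} found a common generalization, valid for
every finite Coxeter group. Their first main theorem
\cite[Theorem~3.2.1]{EMR} expands the alternating sum of an arbitrary valuation
over the $2$-structures, and their second \cite[Theorem~4.2.2]{EMR} does the same
for weighted sums. The first has since been applied to pizza problems
in~\cite{EMR23} and~\cite{Ehr}.

Their proof, which is the simplest one known to us, has two substantial
ingredients. One is the formula $\sum_\varphi\epsilon(\varphi)=1$ for the signs
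of the $2$-structures. It is obtained by adapting an induction of
Herb~\cite[Theorem~5.3]{Her01}. Both the induction step and the conjugacy of
$2$-structures are checked in each irreducible type, with computer calculations
in some exceptional types; see \cite[Lemma~B.2.11 and Section~B.4]{EMR}. The
other ingredient is a convolution product on valuations
\cite[Appendix~A]{EMR}, which is used to reach the faces of lower dimension and
the weighted sums.

\medskip

The purpose of this article is to prove both theorems without this induction and
without the convolution product. For a subsystem $\Psi$ of a pseudo-root system
$\Phi$ in a space $V$, let $\sigma_\Psi(x)$ be $-1$ raised to the number of
positive roots of $\Psi$ that are negative at $x$. Each theorem is the image
under a linear map of the identity of functions on $V$
\begin{equation}\label{eq_main}
\sigma_\Phi=\sum_{\varphi}\epsilon(\varphi)\,\sigma_\varphi ,
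\end{equation}
where $\varphi$ runs over the $2$-structures. In type $A_{2n-1}$, at a point
with distinct coordinates, this is the classical expansion of
$\prod_{i<j}\sign(x_i-x_j)$ as a Pfaffian; see~\cite{dB}.

To prove~\eqref{eq_main}, we antisymmetrize one function $\sigma_\varphi$ under
the Coxeter group. On chambers the result is necessarily a multiple of
$\sigma_\Phi$. The new point is Lemma~\ref{lemma_functional}, which attaches to
$\varphi$ a linear functional that is nonzero on $\sigma_\Psi$ exactly when
$\varphi\subseteq\Psi$. These functionals show that the multiple is not zero,
that the coefficients are Herb's signs, and that all $2$-structures are
conjugate.

Several of our tools are borrowed. The involution in Lemma~\ref{lemma_pairing}
and the moves in Proposition~\ref{prop_existence} are adapted from the proof
that the sign of a $2$-structure is well defined
\cite[Proposition~B.2.7 and Lemma~B.3.2]{EMR}. The restriction
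of~\eqref{eq_main} to chambers is \cite[Corollary~3.1.4]{EMR}, whose proof also
uses antisymmetry. When $\varphi$ has type $A_1^r$, our functional is, up to a
scalar, a flag cochain of Varchenko and Gelfand~\cite{VG}. Related conjugacy
results for maximal sets of commuting reflections can be found in Serre's
article~\cite[\S4]{Ser}.

\medskip

The article is organized as follows. Section~\ref{section_background} contains
the definitions and shows that $2$-structures exist. The sign $\epsilon(\varphi)$
is defined in~\cite{EMR} with a global factor given by a list of types, and we
identify this factor in Lemma~\ref{lemma_normalization}. That is our only use of
the classification. In Section~\ref{section_sign} we prove~\eqref{eq_main}. The
two main theorems of~\cite{EMR} are deduced in Sections~\ref{section_pizza}
and~\ref{section_weighted}, as Theorems~\ref{thm_first} and~\ref{thm_second}.
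We end with some remarks in Section~\ref{section_conclusion}.

\section{Arrangements and $2$-structures}
\label{section_background}

\subsection{Background material}

Let $V$ be a finite-dimensional real inner product space. For $\alpha\neq0$,
write $H_\alpha$, $H_\alpha^+$ and $H_\alpha^-$ for the sets where
$(\alpha,\cdot)$ is zero, positive and negative, and $s_\alpha$ for the
reflection in $H_\alpha$. A \emph{face} of a finite arrangement
$\Hf=(H_{\alpha_e})_{e\in E}$ is a nonempty set obtained by prescribing the sign
($+$, $-$ or $0$) of each form $(\alpha_e,\cdot)$. The set of faces is $\Lf(\Hf)$,
and the open faces are the \emph{chambers}. We write $C\leq D$ if
$C\subseteq\overline{D}$, that is, if each form that is nonzero on $C$ has the
same sign on $D$. When $B=\bigcap_eH^+_{\alpha_e}$ is nonempty we take it as the
base chamber, and we put
\[(-1)^D=(-1)^{|\{e\in E\,:\,D\subseteq H^-_{\alpha_e}\}|}.\]
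In the notation of~\cite{EMR}, this is $(-1)^{|S(B,D\circ B)|}$.

A \emph{pseudo-root system} is a finite set $\Phi$ of unit vectors, called roots,
with $s_\alpha\Phi=\Phi$ for all $\alpha\in\Phi$. (Other lengths are allowed
in~\cite{EMR}, but rescaling the roots affects none of the statements.) We fix
$\Phi$, which need not span $V$, and a positive system $\Phi^+$. A
\emph{subsystem} is a pseudo-root system $\Psi\subseteq\Phi$. We put
$\Psi^+=\Psi\cap\Phi^+$ and $\Hf_\Psi=(H_\alpha)_{\alpha\in\Psi^+}$. The group
$W(\Psi)$ generated by the reflections of $\Psi$ is finite, and it acts simply
transitively on the chambers of $\Hf_\Psi$ and on the positive systems of $\Psi$;
see~\cite[Chapter~1]{Hum}. We write $W=W(\Phi)$.

A nonempty subsystem contained in a plane consists of $2m$ equally spaced unit
vectors, and we say that it has type $I_2(m)$. Thus $I_2(1)=A_1$,
$I_2(2)=A_1\times A_1$ and $I_2(4)=B_2$. Its \emph{mirrors} are the $m$ lines of
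the plane that are orthogonal to a root. Its group consists of $m$ reflections
and the rotations by multiples of $2\pi/m$.

\begin{definition}
The \emph{sign function} of a subsystem $\Psi$ is
\[\sigma_\Psi(x)=(-1)^{|\{\alpha\in\Psi^+\,:\,(\alpha,x)<0\}|},\qquad x\in V.\]
\end{definition}

This function equals $(-1)^D$ on each face $D$ of $\Hf_\Psi$. Its value
$\sigma_\Psi(T)$ on a chamber $T$ of $\Hf_\Phi$ is the sign of the polynomial
$\prod_{\alpha\in\Psi^+}(\alpha,\cdot)$, which is alternating under $W(\Psi)$
\cite[Section~3.13]{Hum}. Hence
\begin{align}
\sigma_\Psi(wT)&=\det(w)\,\sigma_\Psi(T)&&\text{for }w\in W(\Psi),
\label{eq_alternating}\\
\sigma_\Psi(w^{-1}T)&=\pm\,\sigma_{w\Psi}(T)&&\text{for }w\in W.
\label{eq_transport}
\end{align}
The sign in~\eqref{eq_transport} does not depend on $T$, and it is $+$ if
$w\Psi^+=\Psi^+$.

\subsection{Lexicographic signs}

Let $\theta=(v_1,\ldots,v_k)$ be an orthonormal sequence. A vector $\beta$ is
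\emph{$\theta$-positive} or \emph{$\theta$-negative} according to the sign of the
first nonzero number among $(\beta,v_1),\ldots,(\beta,v_k)$, if there is one.
This is the sign of $(\beta,x_\theta)$, where
$x_\theta=v_1+tv_2+\cdots+t^{k-1}v_k$ and $t>0$ is small. We write
$\sigma_\Psi(\theta)=\sigma_\Psi(x_\theta)$. If $\theta$ is a basis of $V$, then
$x_\theta$ lies in a chamber $T_\theta$ of $\Hf_\Phi$, and
$T_{w\theta}=wT_\theta$ for $w\in W$.

We say that a root \emph{drops} from $\theta$ to $\theta'$ if it is
$\theta$-positive and $\theta'$-negative. Provided that no root of $\Psi$ is
orthogonal to $\Span(\theta)$ or to $\Span(\theta')$, we have
\begin{equation}\label{eq_drop}
\sigma_\Psi(\theta)\,\sigma_\Psi(\theta')
=(-1)^{|\{\beta\in\Psi\,:\,\beta\text{ drops from }\theta\text{ to }\theta'\}|}.
\end{equation}

\begin{lemma}\label{lemma_pairing}
Let $\theta=(\xi,\eta,\zeta)$ and $\theta'=(\xi,\eta',\zeta)$ be orthonormal
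bases of $V$, each written as a concatenation of three sequences, and let
$U=\Span(\eta)=\Span(\eta')$. If $\zeta$ consists of roots of the
subsystem~$\Psi$, then
\[\sigma_\Psi(\theta)\,\sigma_\Psi(\theta')
=\sigma_{\Psi\cap U}(\eta)\,\sigma_{\Psi\cap U}(\eta').\]
\end{lemma}

\begin{proof}
A root drops from $\theta$ to $\theta'$ if and only if it is orthogonal to $\xi$,
$\eta$-positive and $\eta'$-negative. The involution
$\prod_{\gamma\in\zeta}s_\gamma\in W(\Psi)$ preserves these conditions. Among the
roots satisfying them, it fixes exactly those in $U$. Now apply~\eqref{eq_drop}.
\end{proof}

\subsection{$2$-structures and their signs}

\begin{definition}
A subsystem $\varphi$ is \emph{dyadic} if each of its irreducible components has
type $A_1$ or $I_2(2^k)$ with $k\geq2$. A dyadic subsystem is a
\emph{$2$-structure} if every $w\in W$ with $w\varphi^+=\varphi^+$ has
determinant~$1$. The set of $2$-structures is denoted by $\Tt(\Phi)$.
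\end{definition}

Let $\varphi$ be dyadic. Number its components $\varphi_1,\ldots,\varphi_r$ in
any order, and put $V_i=\Span(\varphi_i)$ and $V_0=\varphi^\perp$. An
\emph{adapted basis} for $\varphi$ is a concatenation
$\theta=(\theta_0,\theta_1,\ldots,\theta_r)$, where the block $\theta_i$ is an
orthonormal basis of $V_i$ that consists of roots of $\varphi_i$ when $i\geq1$.
Such bases exist, and they are permuted by the stabilizer of $\varphi$ in $W$.
The block $\theta_0$ is placed first so that every block is followed only by
roots, as Lemma~\ref{lemma_pairing} requires.

The sign of a $2$-structure $\varphi$ is defined as follows
\cite[Definition~B.2.8]{EMR}. Choose an adapted basis $\theta$ for which all
roots of $\varphi^+$ are $\theta$-positive. This can be arranged by applying an
element of $W(\varphi)$. Let $\bar\theta=(\theta_1,\ldots,\theta_r)$. No root lies
in $V_0$, since its reflection would fix $\varphi^+$. So the
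$\bar\theta$-positive roots form a positive system $w_\theta\Phi^+$, with
$w_\theta\in W$. Then
\[\epsilon(\varphi)=(-1)^\kappa\det(w_\theta),\]
where $\kappa$ counts the components of $\Phi$ of type $A_n$ with
$n\equiv2\pmod4$ or of type $I_2(m)$ with $m\equiv3\pmod4$ and $m\geq7$.
Independence of the choice of $\theta$ will be part of Theorem~\ref{thm_sign}.
The factor $(-1)^\kappa$ disappears when we restore the block $\theta_0$.

\begin{lemma}\label{lemma_normalization}
With this notation,
$(-1)^\kappa\det(w_\theta)=\sigma_\Phi(\theta)\,\sigma_\varphi(\theta)$.
\end{lemma}

\begin{proof}
We have $\sigma_\varphi(\theta)=1$ and $\det(w_\theta)=\sigma_\Phi(\bar\theta)$.
By~\eqref{eq_drop} we must show that the number $N$ of roots that drop from
$\bar\theta$ to $\theta$ has the parity of $\kappa$.

Let $z=\prod_{\alpha\in\bar\theta}s_\alpha$. The involution $-z$ is the identity
on $\Span(\varphi)$ and is $-1$ on $V_0$, so it permutes $w_\theta\Phi^+$. Its
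fixed roots do not drop. The two roots in any of its $2$-cycles have opposite
nonzero projections on $V_0$, so exactly one of them drops. Moreover
$w_\theta^{-1}zw_\theta$ sends $\Phi^+$ to $-\Phi^+$, so it is the longest
element $w_0$. Thus $N$ is the number of $2$-cycles of $-w_0$ on $\Phi^+$.

This number is additive over the components of $\Phi$. On an irreducible system,
$-w_0$ is the identity, except in types $A_n$ ($n\geq2$), $D_n$ ($n$ odd), $E_6$
and $I_2(m)$ ($m$ odd), where it is the diagram automorphism of order two; see
\cite[1.14 and 3.14]{Ser}. In these types the counts are:
\[
\begin{array}{l|cccc}
&A_n&D_n&E_6&I_2(m)\\ \hline
\text{positive roots}&n(n+1)/2&n(n-1)&36&m\\
\text{fixed positive roots}&\lceil n/2\rceil&(n-1)(n-2)&12&1\\
N&\lfloor n^2/4\rfloor&n-1&12&(m-1)/2
\end{array}
\]
The entry in the last row is odd exactly for the types counted by $\kappa$.
\end{proof}

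\begin{proposition}\label{prop_existence}
A dyadic subsystem $\varphi$ that is maximal under inclusion is a $2$-structure.
In particular, $2$-structures exist.
\end{proposition}

\begin{proof}
It is enough to show that $q(\theta)=\sigma_\Phi(\theta)\sigma_\varphi(\theta)$
has the same value on all adapted bases. Indeed, if $w\varphi^+=\varphi^+$, then
$q(w\theta)=\det(w)q(\theta)$ by~\eqref{eq_alternating}
and~\eqref{eq_transport}.

Maximality has two consequences. First, $V_0$ contains no root. Second, let $U$
be a plane spanned by one or two components of $\varphi$, so that
$\varphi\cap U$ has type $I_2(m)$ with $m\geq2$. Then
\begin{equation}\label{eq_odd}
\Phi\cap U\text{ has type }I_2(km)\text{ with }k\text{ odd},
\end{equation}
since otherwise we could enlarge $\varphi\cap U$ to a system of type $I_2(2m)$.

Any two adapted bases are connected by moves of two kinds: replacing one block,
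and exchanging two consecutive blocks other than $\theta_0$. Let $U$ be the span
of the blocks involved in a move. By Lemma~\ref{lemma_pairing}, applied to $\Phi$
and to $\varphi$, it suffices to show that an even number of roots of
$(\Phi-\varphi)\cap U$ drop.

\emph{Replacing a block.} There are no such roots unless $U$ is spanned by a
component $\varphi_i$ of rank two. In that case, the first vectors of the old and
new blocks lie on mirrors of $\varphi_i$, and we are counting the other mirrors
of $\Phi\cap U$ that separate these two vectors. By~\eqref{eq_odd} there are
$k-1$ other mirrors between any two consecutive mirrors of $\varphi_i$, and $k-1$
is even.

\emph{Exchanging $\theta_i$ and $\theta_{i+1}$.} Roots in $V_i\cup V_{i+1}$ do
not drop. The set $M$ of remaining roots in $U$ splits into quadruples
$\{\pm u\pm v\}$ with $u\in V_i$ and $v\in V_{i+1}$, and exactly one root of each
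quadruple drops. So we need $8$ to divide $|M|$. If both spaces are lines, then
$|M|=4(k-1)$ with $k$ odd, by~\eqref{eq_odd}. If one of them is a plane, then a
quarter turn of this plane and the negation of the other space generate a
subgroup of $W(\varphi)$ of order $8$ that acts freely on $M$.
\end{proof}

\section{The sign identity}
\label{section_sign}

\subsection{Expanding the sign function over $2$-structures}

\begin{theorem}\label{thm_sign}
The following three statements hold:
\begin{itemize}
\item[(i)] The $2$-structures are exactly the maximal dyadic subsystems, and
they form one $W$-orbit.
\item[(ii)] The sign of a $2$-structure $\varphi$ is well defined, and it equals
$\sigma_\Phi(\theta)\sigma_\varphi(\theta)$ for every adapted basis $\theta$.
\item[(iii)] For every $x\in V$ we have
\[\sigma_\Phi(x)=\sum_{\varphi\in\Tt(\Phi)}\epsilon(\varphi)\,\sigma_\varphi(x).\]
\end{itemize}
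\end{theorem}

The proof is given in Subsection~\ref{section_proof}. It uses the following
functionals. If $\varphi$ is a dyadic subsystem with adapted basis $\theta$, and
$f$ is a real function on the chambers of $\Hf_\Phi$, put
\[L_{\varphi,\theta}(f)
=\frac{1}{|W(\varphi)|}\sum_{w\in W(\varphi)}\det(w)\,f(wT_\theta).\]

\begin{lemma}\label{lemma_functional}
For every subsystem $\Psi$ we have
\[L_{\varphi,\theta}(\sigma_\Psi)=
\begin{cases}\sigma_\Psi(\theta)&\text{if }\varphi\subseteq\Psi,\\
0&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
The first case follows from~\eqref{eq_alternating}. In the second case, let $i$
be the largest index with $\varphi_i\not\subseteq\Psi$, and let
$\Psi'=\Psi\cap V_i$. We show that each coset $W(\varphi_i)u$ contributes zero to
the sum. Replacing $\theta$ by $u\theta$, we may assume that $u=1$. Elements of
$W(\varphi_i)$ alter only the block $\theta_i$, and all later blocks consist of
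roots of $\Psi$. So by Lemma~\ref{lemma_pairing} the contribution is a multiple
of
\[S=\sum_{w\in W(\varphi_i)}\det(w)\,\sigma_{\Psi'}(w\theta_i).\]
If $\Psi'$ is empty, which is automatic when $V_i$ is a line, then
$S=\sum_w\det(w)=0$.

Otherwise $V_i$ is a plane, $\varphi_i$ has type $I_2(m)$ with $m$ a power of
$2$, and $\Psi'$ has type $I_2(d)$ with $d\geq1$. The rotation $\rho$ of $V_i$ by
$\pi/d$ preserves $\Psi'$ and takes each of its chambers to an adjacent one.
Hence $\sigma_{\Psi'}(\rho\eta)=-\sigma_{\Psi'}(\eta)$ for every orthonormal
basis $\eta$ of $V_i$.

Suppose that $m$ does not divide $d$, and let $b$ be the odd part of $d$. Then
$2d/b$ divides $m$, so $\rho^b\in W(\varphi_i)$. Substituting $\rho^bw$ for $w$
gives $S=-S$.

Suppose that $m$ divides $d$. Then the rotations in $W(\varphi_i)$ are even
powers of $\rho$. Writing $\theta_i=(\alpha,\alpha')$, we get
\[S=m\bigl(\sigma_{\Psi'}(\alpha,\alpha')-\sigma_{\Psi'}(\alpha,-\alpha')\bigr).\]
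The only root in $V_i$ that drops from $(\alpha,\alpha')$ to $(\alpha,-\alpha')$
is $\alpha'$. It does not belong to $\Psi'$, because its orbit under the powers
of $\rho$ contains $\varphi_i$. So $S=0$ by~\eqref{eq_drop}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_sign}}
\label{section_proof}

Let $\varphi_*$ be any $2$-structure; there is one by
Proposition~\ref{prop_existence}. Let $\Of$ be its $W$-orbit, and consider the
function on chambers
\[F(T)=\sum_{w\in W}\det(w)\,\sigma_{\varphi_*}(w^{-1}T).\]
We have $F(wT)=\det(w)F(T)$, and $W$ is transitive on chambers, so
$F=c\,\sigma_\Phi$ for some integer $c$. Collecting the terms of $F$ by means
of~\eqref{eq_transport}, we obtain integers $a_\varphi$ such that
\begin{equation}\label{eq_orbit}
c\,\sigma_\Phi=\sum_{\varphi\in\Of}a_\varphi\,\sigma_\varphi
\qquad\text{on chambers.}
\end{equation}
An element $w$ of the stabilizer of $\varphi_*$ can be written as $vu$, with
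$v\in W(\varphi_*)$ and $u\varphi_*^+=\varphi_*^+$. As $\varphi_*$ is a
$2$-structure, we have $\det(u)=1$, so the term of $F$ indexed by $w$ is
$+\sigma_{\varphi_*}$. Therefore $a_{\varphi_*}>0$.

Let $\varphi\in\Of$ and let $\theta$ be any adapted basis for $\varphi$. The
members of $\Of$ have equal cardinality, so none contains another. Applying
$L_{\varphi,\theta}$ to~\eqref{eq_orbit} thus yields
\[c\,\sigma_\Phi(\theta)=a_\varphi\,\sigma_\varphi(\theta).\]
The case $\varphi=\varphi_*$ shows that $c\neq0$. Hence
$\sigma_\Phi(\theta)\sigma_\varphi(\theta)=a_\varphi/c$, whatever the choice of
$\theta$.

Next let $\varphi'$ be any dyadic subsystem, with adapted basis $\theta'$. The
functional $L_{\varphi',\theta'}$ takes the value $\pm c\neq0$ on the left-hand
side of~\eqref{eq_orbit}, so $\varphi'$ is contained in a member of $\Of$.
Thus $\Of$ is the set of maximal dyadic subsystems. Since $\varphi_*$ was an
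arbitrary $2$-structure, this and Proposition~\ref{prop_existence} give
$\Tt(\Phi)=\Of$, which proves~(i).

Lemma~\ref{lemma_normalization} now gives (ii), with
$\epsilon(\varphi)=a_\varphi/c$. Dividing~\eqref{eq_orbit} by $c$ proves (iii)
when $x$ lies in a chamber. For arbitrary $x$, take $y$ in the base chamber and
$t>0$ small. Then $x+ty$ lies in a chamber, and
$\sigma_\Psi(x+ty)=\sigma_\Psi(x)$ for every subsystem $\Psi$. So (iii) holds
at~$x$. \qed

\section{The abstract pizza quantity}
\label{section_pizza}

\subsection{Valuations and the first main theorem}

Let $\Hf=\Hf_\Phi$, and let $\Cf_\Hf(V)$ be the set of intersections of closed
half-spaces whose boundaries belong to $\Hf$. The abelian group $K_\Hf(V)$ has a
generator $[K]$ for each $K\in\Cf_\Hf(V)$, and a relation
$[K]+[K']=[K\cup K']+[K\cap K']$ whenever $K$, $K'$ and $K\cup K'$ lie in
$\Cf_\Hf(V)$. A \emph{valuation} is a map $\nu$ from $\Cf_\Hf(V)$ to an abelian
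group that respects these relations, so it induces a homomorphism on $K_\Hf(V)$.
The class of the relative interior of $K$ is defined by
\[[\mathring{K}]=\sum_F(-1)^{\dim K-\dim F}[F],\]
where $F$ runs over the nonempty closed faces of $K$, including $K$. For a
subsystem $\Psi$, each face of $\Hf_\Psi$ is such a relative interior, and we put
\[\Pi(\Hf_\Psi)=\sum_{D\in\Lf(\Hf_\Psi)}(-1)^D[D]\in K_\Hf(V),
\qquad \Pi(\Hf_\Psi,\nu)=\nu(\Pi(\Hf_\Psi)).\]

\begin{theorem}[{\cite[Theorem~3.2.1]{EMR}}]\label{thm_first}
In $K_\Hf(V)$ we have
\[\Pi(\Hf)=\sum_{\varphi\in\Tt(\Phi)}\epsilon(\varphi)\,\Pi(\Hf_\varphi).\]
Consequently
$\Pi(\Hf,\nu)=\sum_{\varphi\in\Tt(\Phi)}\epsilon(\varphi)\,\Pi(\Hf_\varphi,\nu)$
for every valuation $\nu$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm_first}}

Let $\iota$ be the homomorphism from $K_\Hf(V)$ to functions on $V$ that sends
$[K]$ to the indicator function $\one_K$. We recall the standard reason why it is
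injective. If a hyperplane $H_\alpha$ of $\Hf$ has points of $K$ strictly on both
sides, then
\[[K]=[K\cap\overline{H^+_\alpha}]+[K\cap\overline{H^-_\alpha}]-[K\cap H_\alpha],\]
and fewer hyperplanes cut each of the three new cones. If no hyperplane cuts $K$,
then $K$ is the closure of a face. So the classes $[\overline{D}]$ with
$D\in\Lf(\Hf)$ generate $K_\Hf(V)$. Their images $\sum_{C\leq D}\one_C$ are
linearly independent, by triangularity.

Euler's relation says that $\sum_{G\subseteq F\subseteq K}(-1)^{\dim F}=0$ for
each proper closed face $G$ of $K$. It follows that
$\iota[\mathring{K}]=\one_{\mathring{K}}$, and hence that
$\iota(\Pi(\Hf_\Psi))=\sigma_\Psi$. The theorem is therefore a restatement of
Theorem~\ref{thm_sign}(iii). \qed

\begin{remark}
The same expansion holds for the abstract pizza quantity
$P(\Hf_\Psi)=\sum_T(-1)^T[\overline{T}]$, where $T$ runs over the chambers of
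$\Hf_\Psi$ \cite[Corollary~3.2.4]{EMR}. Indeed, the value of $\iota(P(\Hf_\Psi))$
at $x$ equals the mean of $\sigma_\Psi$ on a small ball centered at $x$. This is
clear off the hyperplanes of $\Hf_\Psi$, and on such a hyperplane both numbers
vanish by reflection. So it suffices to average Theorem~\ref{thm_sign}(iii).
\end{remark}

\section{The weighted sum}
\label{section_weighted}

\subsection{The second main theorem}

Let $\Af$ be an arrangement with base chamber $B$, let $C\leq B$ be a face and
let $\lambda\in V$. Put $\Lambda=\{x\in V:(\lambda,x)\geq0\}$. The
\emph{weighted sum} is
\[\psi_{\Af/C}(B,\lambda)
=\sum_{\substack{D\in\Lf(\Af)\\ D\geq C,\ D\subseteq\Lambda}}
(-1)^{\dim D}(-1)^D.\]

Fix a finite family of nonzero vectors $(\beta_j)_{j\in J}$ such that
$\Omega=\bigcap_{j\in J}H^+_{\beta_j}$ meets $\Phi^\perp$. For a subsystem
$\Psi$, let $\Af_\Psi=\Hf_\Psi\sqcup(H_{\beta_j})_{j\in J}$. This arrangement has
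the face $C_\Psi=\Omega\cap\Psi^\perp$ and a base chamber $B_\Psi\geq C_\Psi$ on
the positive side of all its hyperplanes.

\begin{theorem}[{\cite[Theorem~4.2.2]{EMR}}]\label{thm_second}
For every $\lambda\in V$ we have
\[\psi_{\Af_\Phi/C_\Phi}(B_\Phi,\lambda)
=\sum_{\varphi\in\Tt(\Phi)}\epsilon(\varphi)\,
\psi_{\Af_\varphi/C_\varphi}(B_\varphi,\lambda).\]
\end{theorem}

In~\cite{EMR} the additional hyperplanes are assumed to be permuted by $W$. We do
not need this hypothesis.

\subsection{Proof of Theorem~\ref{thm_second}}

We integrate the sign identity against the Euler characteristic. Let $\Af'$ be
$\Af_\Phi$, together with $H_\lambda$ if $\lambda\neq0$. For a function $f$ that
is constant on each face of $\Af'$, put
\[\chi(f)=\sum_{F\in\Lf(\Af')}(-1)^{\dim F}f(F).\]
If $D$ is a face of a subarrangement of $\Af'$, then
$\chi(\one_D)=(-1)^{\dim D}$. To see this, add the missing hyperplanes one at a
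time. Each of them leaves a face of dimension $d$ intact, or divides it into two
faces of dimension $d$ and one of dimension $d-1$.

Let $D$ be a face of $\Af_\Psi$. The set $D-\Lambda$ is either empty or a face of
a subarrangement of $\Af'$ having the same dimension as $D$. Hence
$\chi(\one_{D\cap\Lambda})$ equals $(-1)^{\dim D}$ if $D\subseteq\Lambda$, and
$0$ otherwise. The faces $D\geq C_\Psi$ partition $\Omega$, and on each of them
$\sigma_\Psi$ takes the value $(-1)^D$. Therefore
\[\psi_{\Af_\Psi/C_\Psi}(B_\Psi,\lambda)
=\chi(\sigma_\Psi\cdot\one_{\Omega\cap\Lambda}).\]
It remains to apply the linear map
$f\longmapsto\chi(f\cdot\one_{\Omega\cap\Lambda})$ to
Theorem~\ref{thm_sign}(iii). \qed

\section{Concluding remarks}
\label{section_conclusion}

The formula $\sum_\varphi\epsilon(\varphi)=1$, on which the proof in~\cite{EMR}
is built, is now the case $x=0$ of Theorem~\ref{thm_sign}(iii).

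Section~6 of~\cite{EMR} asks whether the conjugacy of $2$-structures can be
proved without the classification of irreducible pseudo-root systems. Our proof
of Theorem~\ref{thm_sign}(i) does this, since it makes no use of
Lemma~\ref{lemma_normalization}. If the formula in Theorem~\ref{thm_sign}(ii) is
adopted as the definition of the sign, then that lemma can be omitted, and no
part of the article depends on the classification.

Finally, Lemma~\ref{lemma_functional} shows that the functionals
$L_{\varphi,\theta}$ pair triangularly, with respect to inclusion, with the sign
functions of the dyadic subsystems. These functions are therefore linearly
independent. So~\eqref{eq_main} is the only expansion of $\sigma_\Phi$ over
dyadic subsystems, and it characterizes both the $2$-structures and their signs.

\end{document}
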